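\documentclass[a4paper]{amsart}
\usepackage{amsmath}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\sca}[2]{( #1 \,|\, #2 )}
\newcommand{\tow}{\rightharpoonup}
\newcommand{\malf}{\boldsymbol{\alpha}}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Normalized solutions for a nonlinear Dirac equation]
{Normalized solutions for a nonlinear Dirac equation: a direct proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Coti Zelati and Nolasco on the
existence of an $L^2$-normalized stationary solution, with frequency
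$\omega\in(0,m)$, of a nonlinear Dirac equation in $\R^3$. Two of their
hypotheses are dropped and the range of the coupling constant is
enlarged. The nonlinearity may be of Soler type, with any exponent
$\alpha\in(2,\frac83]$.

The solution comes from a min-max over convex subsets of the unit ball
of $L^2$. Both extrema are shown to be attained by comparing values of
the energy, without Palais--Smale sequences.
\end{abstract}

\maketitle

\section{Introduction}

A spin $\frac12$ particle of mass $m>0$ which interacts with itself can
be modelled by the equation $i\partial_t\Psi=H\Psi-\gamma\nabla F(\Psi)$
for $\Psi\colon\R\times\R^3\to\C^4$. Here $\gamma>0$ and
\[
H=-i\malf\cdot\nabla+m\beta,\qquad
\beta=\begin{pmatrix}I&0\\0&-I\end{pmatrix},\qquad
\malf_k=\begin{pmatrix}0&\sigma^k\\ \sigma^k&0\end{pmatrix},
\]
where $\sigma^1,\sigma^2,\sigma^3$ are the Pauli matrices. Gradients
refer to the real scalar product
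$(\phi,\zeta)=\Re\sum_j\bar\phi_j\zeta_j$ of $\C^4$. When $F$ is phase
invariant, the states $\Psi=e^{-i\omega t}\psi(x)$ of total probability
one are given by
\begin{equation}\label{eq:main}
(H-\omega)\psi=\gamma\nabla F(\psi),\qquad \int_{\R^3}\abs{\psi}^2=1 .
\end{equation}

For a prescribed frequency and a free norm, the variational theory starts
with Esteban and S\'er\'e \cite{ES95}. Prescribing the norm is delicate,
because the energy is unbounded in both directions on the sphere of
$L^2$. Problems of this kind were treated by a reduction in \cite{BJ} and
by penalization in \cite{ES99,BES,DYZ}. A min-max on the sphere was
developed in \cite{CN19,N21,CN23}, and Coti Zelati and Nolasco
\cite{CN25} used it to solve \eqref{eq:main}. Related results cover pure
powers \cite{CDG} and nonlinearities with decaying weights
\cite{CDGW,WC}. Our aim is a simpler proof of the theorem of \cite{CN25}.

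We keep the first four hypotheses of that paper:
$F\in C^2(\C^4,\R)$ and, for some $\alpha\in(2,\frac83]$ and
$R,\rho,\bar\gamma>0$,
\begin{align}
&\nabla F(0)=0,\quad D^2F(0)=0,\tag{H1}\label{H1}\\
&\abs{D^2F(\phi)}\le\abs{\phi}^{\alpha-2}
  &&\text{if }\abs\phi\ge R,\tag{H2}\label{H2}\\
&(\nabla F(\phi),\phi)\ge\alpha F(\phi)\ge0
  &&\text{for all }\phi,\tag{H3}\label{H3}\\
&F(\phi)\ge\bar\gamma\abs{(\phi,\beta\phi)}^{\alpha/2}
  &&\text{if }\abs\phi<\rho.\tag{H4}\label{H4}
\end{align}

\begin{rem}
By \eqref{H1} and \eqref{H2} there is $\mu>0$ with
$\abs{D^2F(\phi)}\le1+\mu\abs\phi^{\alpha-2}$ on $\C^4$. With this $\mu$,
\eqref{H1}--\eqref{H3} give, for all $\phi,\zeta\in\C^4$,
\begin{gather}
(\nabla F(\phi),\phi)\ge2F(\phi)\ge0,\qquad
F(\phi)=o(\abs\phi^2)\ \text{ as }\phi\to0,\label{F1}\\
\abs{\nabla F(\phi)}\le(1+\mu\abs\phi^{\alpha-2})\abs\phi,\label{F2}\\
F(\phi+\zeta)+F(\phi-\zeta)-2F(\phi)\ge
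-\bigl(1+\mu(\abs\phi^2+\abs\zeta^2)^{\frac{\alpha-2}2}\bigr)\abs\zeta^2.
\label{F3}
\end{gather}
For \eqref{F3}, write the left side as
$\int_0^1(1-t)\sum_\pm D^2F(\phi\pm t\zeta)[\zeta,\zeta]\,dt$ and use the
concavity of $s\mapsto s^{(\alpha-2)/2}$.
\end{rem}

Let $q=\frac4{4-\alpha}\in(2,3]$, and let $S_p$ be the Sobolev constants
defined in Section~\ref{sec:notation}. We measure the coupling by
\[
\kappa=\gamma\,(S_2^2+\mu S_q^2).
\]

\begin{thm}\label{thm:main}
Let $m>0$ and $\alpha\in(2,\frac83]$. Suppose that $F$ satisfies
\eqref{H1}--\eqref{H4} or, more generally, that $F$ is of class $C^1$ and
satisfies \eqref{H4} and \eqref{F1}--\eqref{F3}. If $\gamma>0$ and
$\kappa<\frac14$, then \eqref{eq:main} has a solution with
$\psi\in H^{1/2}(\R^3,\C^4)$ and $\omega\in(0,m)$.
\end{thm}

The main theorem of \cite{CN25} has the same conclusion. It assumes
\eqref{H1}--\eqref{H4}, two more conditions (H5), (H6) on $\nabla F$, and
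two smallness conditions on $\gamma$, one of which gives
$\kappa<\frac18$. It is therefore contained in Theorem~\ref{thm:main}.

\begin{rem}
The $C^1$ version is useful for the Soler-type model
\[
F(\phi)=\abs{(\phi,\beta\phi)}^{\alpha/2}
+b\,\abs{(\phi,\gamma^1\gamma^2\gamma^3\phi)}^{\alpha/2},
\qquad b\ge0,\quad\gamma^k=\beta\malf_k ,
\]
which already for $b=0$ fails to be $C^2$ on the cone
$(\phi,\beta\phi)=0$. Conditions \eqref{H4} and \eqref{F1} are clear.
Each term has the form $f(\phi)=g((\phi,A\phi))$, with $A$ Hermitian of
norm one and $g(s)=\abs s^{\alpha/2}$ convex and $C^1$. Hence
$\abs{\nabla f(\phi)}\le\alpha\abs\phi^{\alpha-1}$ and
\[
f(\phi+\zeta)+f(\phi-\zeta)-2f(\phi)\ge2g'((\phi,A\phi))\,(\zeta,A\zeta)
\ge-\alpha\abs\phi^{\alpha-2}\abs\zeta^2 .
\]
So \eqref{F2} and \eqref{F3} hold with $\mu=\alpha(1+b)$.
\end{rem}

The min-max scheme is that of \cite{CN19,N21,CN23,CN25}: fix a direction
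$w$ of positive energy, maximize over the states whose positive part
points along $w$, and then minimize in $w$. The dilated test spinors of
Lemma~\ref{lem:level} also come from those papers. The difference lies in
how the scheme is carried out. We maximize over a half \emph{ball} of
$L^2$, which is convex and leaves room to discard mass. The parallelogram
law then shows that the maximum is attained, and gluing two competitors
shows that the minimum is attained. This removes Ekeland's principle, the
second variation, the smoothness of the maximizer, the strict
subadditivity in the mass and the decomposition into several bumps, all
of which are used in \cite{CN25}.

Some other ideas are borrowed. Maximization over half-spaces for $C^1$
functionals, at fixed frequency, is the method of Szulkin and Weth
\cite{SW}; see also \cite{GW}. Showing that a nonzero weak limit is
already an optimizer, once normalized, is a device of Lieb \cite{Lieb}.
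Our last step is the argument of Danskin \cite{Da} for differentiating a
maximum.

\section{Notation and background results}\label{sec:notation}

All spaces are regarded as real. We write $\abs u_p$ for the norm of
$L^p(\R^3,\C^4)$ and $\sca uv=\int(u,v)$. The operator $H$ is
self-adjoint in $L^2$ with $\abs H=\sqrt{-\Delta+m^2}$, and its positive
and negative spectral projections $\Lambda_\pm$ commute with translations
\cite{Th}. On $X=H^{1/2}(\R^3,\C^4)$ we use the norm
$\norm u=\abs{\abs H^{1/2}u}_2$, so that $\norm u^2\ge m\abs u_2^2$. The
spaces $X_\pm=\Lambda_\pm X$ are orthogonal both in $X$ and in $L^2$. We
put $u_\pm=\Lambda_\pm u$ and
\[
B=\{u\in X:\abs u_2\le1\},\qquad
\Sigma=\{u\in X:\abs u_2=1\},\qquad \Sigma_+=\Sigma\cap X_+ .
\]

We need the following standard facts \cite{DPV}. For $2\le p\le3$ one has
$\abs u_p\le S_p\norm u$, where $S_p$ denotes the best constant. The
embedding $X\subset L^p_{\rm loc}$ is compact for $p<3$. For
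$\Omega=\R^3$ or a unit cube, the quantity
\[
N_\Omega(u)=\int_\Omega\abs u^2
+\iint_{\Omega\times\Omega}\frac{\abs{u(x)-u(y)}^2}{\abs{x-y}^4}\,dx\,dy
\]
bounds $\abs u^2_{L^\alpha(\Omega)}$ up to a constant, and $N_{\R^3}(u)$
is comparable to $\norm u^2$.

The energy is
\[
I(u)=\tfrac12Q(u)-G(u),\qquad Q(u)=\norm{u_+}^2-\norm{u_-}^2,\qquad
G(u)=\gamma\int F(u)\ge0 .
\]
By \eqref{F2}, $I$ is of class $C^1$ on $X$ and is Lipschitz on bounded
sets. Solving \eqref{eq:main} means finding $\psi\in\Sigma$ and $\omega$
with $dI(\psi)[h]=\omega\sca\psi h$ for all $h\in X$.

\begin{lem}
Let $u\in B$ and $h\in X$. Then
\begin{gather}
\abs{dG(u)[h]}\le\kappa\norm u\norm h,\qquad
2G(u)\le dG(u)[u]\le\kappa\norm u^2,\label{G1}\\
I(tu)\ge t^2I(u)\quad\text{for }0\le t\le1,\label{G2}\\
G(u+h)+G(u-h)-2G(u)\ge-\kappa\norm h^2\quad\text{if }u\pm h\in B.
\label{G3}
\end{gather}
\end{lem}

\begin{proof}
Since $\frac{\alpha-2}2+\frac2q=1$, H\"older's inequality gives
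\[
\gamma\int(1+\mu f^{\alpha-2})\abs v\abs h\le\kappa\norm v\norm h
\qquad\text{whenever } f\ge0,\ \abs f_2\le1 .
\]
With $f=\abs u$ and $v=u$, \eqref{G1} follows from \eqref{F1} and
\eqref{F2}. If $u\pm h\in B$, then $f=(\abs u^2+\abs h^2)^{1/2}$ has
$\abs f_2\le1$ by the parallelogram law, and \eqref{G3} follows from
\eqref{F3}. Finally, $t^{-2}F(t\phi)$ is nondecreasing in $t>0$ by
\eqref{F1}, which gives \eqref{G2}.
\end{proof}

The next two facts are due to Lions \cite{Lions} and to Brezis and Lieb
\cite{BL}. We recall the proofs in our setting.

\begin{lem}\label{lem:classical}
Let $u_n$ be a bounded sequence in $X$.
\begin{enumerate}
\item[(i)] If $\liminf G(u_n)>0$, then a subsequence of suitable
translates of $u_n$ has a nonzero weak limit.
\item[(ii)] If $u_n\tow u$, then $I(u_n)=I(u)+I(u_n-u)+o(1)$, and the
same holds with $\abs{\,\cdot\,}_2^2$ in place of $I$.
\end{enumerate}
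\end{lem}

\begin{proof}
(i) By \eqref{F1} and \eqref{F2},
$F(\phi)\le\epsilon\abs\phi^2+C_\epsilon\abs\phi^\alpha$ for every
$\epsilon>0$. Hence $\liminf\abs{u_n}_\alpha>0$. Tiling $\R^3$ by unit
cubes $K$, we get
\[
\abs{u_n}_\alpha^\alpha
\le C\sup_K\abs{u_n}_{L^\alpha(K)}^{\alpha-2}\sum_KN_K(u_n)
\le C'\norm{u_n}^2\sup_K\abs{u_n}_{L^\alpha(K)}^{\alpha-2}.
\]
So there are cubes $K_n$ with $\liminf\abs{u_n}_{L^\alpha(K_n)}>0$.
Translate them to a fixed cube and use the compact embedding.

(ii) The quadratic terms are handled by expanding. Let $r_n=u_n-u$. By
\eqref{F2}, $\abs{F(u_n)-F(r_n)}\le(g_n+\mu g_n^{\alpha-1})\abs u$, where
$g_n=\abs u+\abs{r_n}$ is bounded in $L^2$ and in $L^\alpha$. By
H\"older's inequality, the integral of $\abs{F(u_n)-F(r_n)-F(u)}$ outside
a large ball is small, uniformly in $n$. Inside the ball it tends to
zero, because $r_n\to0$ in $L^\alpha_{\rm loc}$ and
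$0\le F(\phi)\le C(1+\abs\phi^\alpha)$.
\end{proof}

\section{Maximization}

For $u\in X_+\setminus\{0\}$ define
\[
B(u)=\{au+\eta\in B: a\ge0,\ \eta\in X_-\},\qquad \E(u)=\sup_{B(u)}I .
\]
The half ball $B(u)$ is closed and convex. The value $\E(u)$ does not
change if $u$ is translated or multiplied by a positive number. For
$w\in\Sigma_+$, \eqref{G1} and $\kappa<\frac14$ give
\begin{equation}\label{eq:bounds}
\tfrac38m\le\tfrac38\norm w^2<I(w)\le\E(w)\le\tfrac12\norm w^2 .
\end{equation}

\begin{lem}\label{lem:sphere}
Let $w\in\Sigma_+$. If $\psi=aw+\eta\in B(w)$ and $I(\psi)>0$, then
$\norm\eta<a\norm w$ and $dI(\psi)[w]>0$. Consequently
$\E(w)=\sup_{B(w)\cap\Sigma}I$.
\end{lem}

\begin{proof}
The first inequality says that $Q(\psi)>0$, which holds because $G\ge0$.
It gives $\norm\psi\le\sqrt2\,a\norm w$, and by \eqref{G1}
\[
dI(\psi)[w]\ge a\norm w^2-\kappa\norm\psi\norm w
\ge(1-\sqrt2\,\kappa)\,a\norm w^2>0 .
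\]
Thus $I(\psi+tw)$ remains positive and increases with $t\ge0$ until
$\psi+tw$ reaches $\Sigma$.
\end{proof}

\begin{prop}\label{prop:max}
Let $w\in\Sigma_+$ with $\E(w)\le\frac m2$. Then $I$ attains the value
$\E(w)$ at a point $\psi_w\in B(w)\cap\Sigma$, and every maximizing
sequence in $B(w)\cap\Sigma$ converges to $\psi_w$ in $X$.
\end{prop}

\begin{proof}
By \eqref{eq:bounds}, $\norm w^2\le\frac43m$. Take two points
$\psi_j=a_jw+\eta_j\in B(w)\cap\Sigma$ with
$I(\psi_j)\ge\frac38\norm w^2$. Since
$I(\psi_j)\le\frac12a_j^2\norm w^2$, we have $a_j^2\ge\frac34$ and hence
$\abs{\eta_j}_2^2\le\frac14$. Write
\[
\psi=\tfrac12(\psi_1+\psi_2)=aw+\eta,\qquad
h=\tfrac12(\psi_1-\psi_2)=cw+h_- .
\]
Then $\psi\in B(w)$, $a^2\ge\frac34$ and $\abs\eta_2^2\le\frac14$. As
$\abs{\psi_1}_2=\abs{\psi_2}_2$, we have
$0=\sca\psi h=ac+\sca\eta{h_-}$. So $c^2\le\frac13\abs{h_-}_2^2$, and
\[
\norm{h_+}^2=c^2\norm w^2\le\tfrac49m\abs{h_-}_2^2\le\tfrac12\norm{h_-}^2 .
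\]
It follows that $Q(h)\le-\frac13\norm h^2$. The parallelogram law for $Q$
and \eqref{G3} yield
\[
I(\psi_1)+I(\psi_2)-2I(\psi)\le Q(h)+\kappa\norm h^2
\le-\tfrac1{12}\norm h^2 .
\]
Since $I(\psi)\le\E(w)$, we conclude that
\[
\norm{\psi_1-\psi_2}^2\le48\,\bigl(2\E(w)-I(\psi_1)-I(\psi_2)\bigr).
\]
Maximizing sequences in $B(w)\cap\Sigma$ exist by
Lemma~\ref{lem:sphere}, and by \eqref{eq:bounds} they eventually satisfy
$I\ge\frac38\norm w^2$. Hence they are Cauchy sequences and all have the
same limit.
\end{proof}

\section{The constrained minimization}

Let
\[
e=\inf_{w\in\Sigma_+}\E(w)=\inf_{u\in X_+\setminus\{0\}}\E(u).
\]

\begin{lem}\label{lem:level}
We have $0<e<\frac m2$.
\end{lem}

\begin{proof}
Positivity follows from \eqref{eq:bounds}. For the upper bound we first
observe that, if $\phi,\zeta\in\C^4$, $\beta\phi=\phi$ and
$\abs\phi\le\rho/2$, then
\begin{equation}\label{eq:pointwise}
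F(\phi+\zeta)\ge2^{-\alpha}\bar\gamma
\bigl(\abs\phi^\alpha-16\abs\phi^{\alpha-2}\abs\zeta^2\bigr).
\end{equation}
Indeed, if $4\abs\zeta\ge\abs\phi$ the right side is not positive.
Otherwise $\abs{\phi+\zeta}<\rho$ and
$(\phi+\zeta,\beta(\phi+\zeta))\ge\abs\phi^2-2\abs\phi\abs\zeta-\abs\zeta^2
\ge\frac14\abs\phi^2$, so that \eqref{H4} applies.

Fix $\varphi\in C_c^\infty(\R^3,\C^4)$ with $\beta\varphi=\varphi$ and
$\abs\varphi_2=1$. Put $\varphi_\epsilon(x)=\epsilon^{3/2}\varphi(\epsilon x)$
and
\[
f_\epsilon=(H-m)\varphi_\epsilon=-i\malf\cdot\nabla\varphi_\epsilon .
\]
Then $\abs{f_\epsilon}_2=c_0\epsilon$ for a constant $c_0$. Moreover
$\sca{f_\epsilon}{\varphi_\epsilon}=0$, because $\varphi_\epsilon$ has
only upper components and $f_\epsilon$ only lower ones. Since
$H-m\le-2m$ on the negative spectral subspace,
$\abs{\Lambda_-\varphi_\epsilon}_2\le c_0\epsilon/(2m)$. Thus, for small
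$\epsilon$, the function $u_\epsilon=\Lambda_+\varphi_\epsilon$ satisfies
\[
\abs{u_\epsilon}_2\ge\tfrac12,\qquad
\norm{u_\epsilon}^2\le\norm{\varphi_\epsilon}^2
\le\abs{H\varphi_\epsilon}_2\le2m .
\]

Every $\psi\in B(u_\epsilon)$ can be written as
$\psi=t\varphi_\epsilon+\zeta$ with $0\le t\le2$ and $\zeta\in X_-$. If
$t\le\frac12$, then $I(\psi)\le\frac18\norm{u_\epsilon}^2\le\frac m4$.
Suppose that $\frac12\le t\le2$. Expanding the quadratic form of $H-m$,
\begin{align*}
Q(\psi)-m\abs\psi_2^2&=2t\sca{f_\epsilon}\zeta-\norm\zeta^2-m\abs\zeta_2^2\\
&\le4c_0\epsilon\abs\zeta_2-2m\abs\zeta_2^2
\le\frac{4c_0^2}m\epsilon^2-m\abs\zeta_2^2 .
\end{align*}
Let $\delta=\epsilon^{3(\alpha-2)/2}$, so that
$\abs{\varphi_\epsilon}_\alpha^\alpha=\delta\abs\varphi_\alpha^\alpha$ and
$\abs{\varphi_\epsilon}_\infty^{\alpha-2}
=\delta\abs\varphi_\infty^{\alpha-2}$. For small $\epsilon$ we may
integrate \eqref{eq:pointwise} with $\phi=t\varphi_\epsilon(x)$. This
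gives $G(\psi)\ge c_1\delta-c_2\delta\abs\zeta_2^2$, where $c_1,c_2>0$ do
not depend on $\epsilon$ or $\psi$. Therefore
\[
I(\psi)\le\frac m2-\Bigl(c_1\delta-\frac{2c_0^2}m\epsilon^2\Bigr)
-\Bigl(\frac m2-c_2\delta\Bigr)\abs\zeta_2^2 .
\]
As $0<\frac32(\alpha-2)\le1$, both brackets are positive for small
$\epsilon$, and then $\E(u_\epsilon)<\frac m2$.
\end{proof}

\begin{prop}\label{prop:min}
There is $w\in\Sigma_+$ with $\E(w)=e$.
\end{prop}

\begin{proof}
Let $w_n\in\Sigma_+$ with $\E(w_n)\to e$. This sequence is bounded by
\eqref{eq:bounds}, and
\[
G(w_n)=\tfrac12\norm{w_n}^2-I(w_n)\ge\tfrac m2-\E(w_n)\to\tfrac m2-e>0 .
\]
By Lemma~\ref{lem:classical}(i) we may assume that
$w_n\tow u\in X_+\setminus\{0\}$, and $\abs u_2\le1$. We show that
$\E(u)\le e$, so that $w=u/\abs u_2$ is a minimizer. This is obvious if
$w_n=u$ infinitely often, so we assume that $r_n=w_n-u\ne0$ for all $n$.

Fix $\psi=au+\eta\in B(u)$ with $a>0$ and $\abs\psi_2<1$. Such points are
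dense in $B(u)$, which is convex and contains $u/2$. It is thus enough to
prove that $I(\psi)\le e$. We do so by gluing $\psi$ to a competitor for
$r_n$, which produces a competitor for $w_n$.

Since $\E(r_n)\ge e$, there are $\chi_n=b_nr_n+\eta_n\in B(r_n)$ with
$I(\chi_n)\ge(1-\frac1{2n})e$. In particular
$b_n^2\norm{r_n}^2\ge2I(\chi_n)\ge e$, so $\inf b_n>0$. Set
\[
s_n=\frac{b_n}{\sqrt{a^2+b_n^2}},\qquad t_n=\frac a{\sqrt{a^2+b_n^2}},
\qquad z_n=t_n\chi_n .
\]
Along a subsequence, $s_n\to s\in(0,1]$. By \eqref{G2},
$I(z_n)\ge t_n^2I(\chi_n)>0$, whence
$\norm{\Lambda_-z_n}\le\norm{\Lambda_+z_n}$. Also
$\Lambda_+z_n=as_nr_n\tow0$. So $z_n$ is bounded, and we may assume that
$z_n\tow z\in X_-$. Note that $I(z)\le0$. Now let
\[
\psi_n=s_n\psi+z_n-z .
\]
Then $\Lambda_+\psi_n=as_nw_n$ and $\psi_n\tow s\psi$. Applying
Lemma~\ref{lem:classical}(ii) to $\psi_n$ and to $z_n$, and then
\eqref{G2}, we find
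\begin{align*}
\abs{\psi_n}_2^2&=s^2\abs\psi_2^2+\abs{z_n}_2^2-\abs z_2^2+o(1)
\le s^2\abs\psi_2^2+(1-s^2)+o(1),\\
I(\psi_n)&=I(s\psi)+I(z_n)-I(z)+o(1)\ge s^2I(\psi)+(1-s^2)e+o(1).
\end{align*}
Since $s>0$ and $\abs\psi_2<1$, the first line shows that
$\psi_n\in B(w_n)$ for large $n$. Hence $I(\psi_n)\le\E(w_n)\to e$, and
the second line gives $I(\psi)\le e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w$ be given by Proposition~\ref{prop:min}. By Lemma~\ref{lem:level},
Proposition~\ref{prop:max} applies to $w$; write $\psi=\psi_w=aw+\eta$.
As $I(\psi)=e>0$, we have $a>0$. So $\psi$ is a local maximum of $I$ on
the unit $L^2$ sphere of $\R w\oplus X_-$, and there is a Lagrange
multiplier $\omega\in\R$ such that
\begin{equation}\label{eq:EL}
dI(\psi)[h]=\omega\sca\psi h
\end{equation}
for all $h\in\R w\oplus X_-$. Taking $h=w$ and using
Lemma~\ref{lem:sphere}, we get $\omega>0$. Taking $h=\psi$ and using
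\eqref{G1}, we get
\[
\omega=dI(\psi)[\psi]\le2I(\psi)=2e<m .
\]

To obtain \eqref{eq:EL} on all of $X$, it remains to show that
$dI(\psi)[h]=0$ for every $h\in\Sigma_+$ with $\sca wh=0$. For small
$\theta\ne0$ let $w_\theta=w\cos\theta+h\sin\theta\in\Sigma_+$. Since
$\E(w_\theta)\ge e$, Lemma~\ref{lem:sphere} provides
\[
v_\theta=a_\theta w_\theta+\eta_\theta\in B(w_\theta)\cap\Sigma
\quad\text{with}\quad I(v_\theta)>e-\theta^2>0 ,
\]
and shows that $v_\theta$ stays bounded in $X$ as $\theta\to0$. Rotating
back, we obtain points
$\tilde v_\theta=a_\theta w+\eta_\theta\in B(w)\cap\Sigma$, which satisfy
\[
I(\tilde v_\theta)\le e,\qquad
v_\theta-\tilde v_\theta=a_\theta\theta h+O(\theta^2)\quad\text{in }X .
\]
Since $I$ is Lipschitz on bounded sets, $I(\tilde v_\theta)\to e$.
Proposition~\ref{prop:max} then gives $\tilde v_\theta\to\psi$, and in
particular $a_\theta\to a$. By the mean value theorem and the continuity
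of $dI$,
\[
-\theta^2<I(v_\theta)-I(\tilde v_\theta)=a\theta\,dI(\psi)[h]+o(\theta).
\]
As $\theta$ may have either sign, $dI(\psi)[h]=0$. Hence $\psi\in\Sigma$
solves \eqref{eq:main} with $\omega\in(0,m)$.
\end{proof}

\end{document}
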